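\documentclass[a4paper,12pt]{article}

\title{Obliquity in profinite groups with\\
  all proper quotients virtually nilpotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{ntheorem}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}

\theorembodyfont{\slshape}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{THM}{Theorem}
\theorembodyfont{\normalfont}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\1}{\mathbf{1}}
\newcommand{\Aset}[1]{\mathcal{A}_{#1}}
\newcommand{\Cent}[2]{\mathrm{C}_{#1}(#2)}
\newcommand{\Fc}[1]{\textup{(F$_{#1}$)}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\JNNcF}{JNN$_{c}$F}
\newcommand{\lc}[2]{\gamma_{#1}(#2)}
\newcommand{\m}{\mathfrak{m}}
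\newcommand{\normal}{\trianglelefteq}
\newcommand{\normalo}{\trianglelefteq_{\mathrm{o}}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\set}[2]{\{\,#1\mid#2\,\}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\nleq}{\nleqslant}
\renewcommand{\wr}{\operatorname{wr}}

\newcommand{\qed}{\hspace*{\fill}$\square$}
\newenvironment{proof}{%
  \begin{trivlist}\item[]\textsc{Proof:}}{%
  \qed\end{trivlist}}

\begin{document}

\maketitle

\begin{abstract}
  Klopsch and Quick showed that a finitely generated profinite group
  is virtually nilpotent of class at most~$c$ precisely when its open
  normal subgroups~$K$ yield finitely many subgroups~$\lc{c+1}{K}$.
  They deduced an obliquity theorem for finitely generated
  Fitting-free groups whose proper quotients are virtually nilpotent
  of class at most~$c$.  We find the exact form of both results for
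  groups that need not be finitely generated.

  We also treat quotients of unbounded class.  Let $G$ be a profinite
  group that is not virtually nilpotent but whose proper quotients
  are.  We prove that the normal subgroups not contained in a given
  open subgroup have non-trivial intersection in each of three cases:
  the proper quotients are virtually of bounded class, or $G$~is
  finitely generated, or $G$~is not virtually pro-$p$.  Abelian normal
  subgroups are permitted.  In the remaining case the conclusion can
  fail: for every prime~$p$ we construct a Fitting-free pro-$p$
  counterexample from a ring of Hahn series.
\end{abstract}


\section{Introduction and Main Results}

Given a property~$\mathcal{P}$, a profinite group is \emph{just
non-$\mathcal{P}$} if it lacks~$\mathcal{P}$ although its quotient by
each non-trivial closed normal subgroup has~$\mathcal{P}$.  The model
case is that of just infinite groups, and a basic fact about these is
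that they can be recognized from their open normal subgroups.  For an
open normal subgroup~$H$ of a profinite group~$G$, Reid~\cite{Reid10}
defines the \emph{oblique core}
\[
\Ob_{G}(H) = H \cap \bigcap \set{K \normalo G}{K \nleq H}.
\]
His Generalized Obliquity Theorem \cite[Theorem~A]{Reid10} says that
an infinite profinite group~$G$ is just infinite if and only if
$G/\Ob_{G}(H)$ is finite for every~$H$.  The pro-$p$ case is due to
Barnea, Gavioli, Jaikin-Zapirain, Monti and Scoppola
\cite[Theorem~36]{BGJMS}.  The substance of the theorem is its
uniformity: a single non-trivial normal subgroup lies inside all the
normal subgroups that are not contained in~$H$.

Klopsch and Quick~\cite{KQ} carried this theory over to \emph{\JNNcF\
groups}, the just non-(virtually class-$c$ nilpotent) groups.  Here
and below, ``class-$c$ nilpotent'' means nilpotent of class at
most~$c$.  Their first theorem \cite[Theorem~1]{KQ} states that a
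finitely generated profinite group~$G$ is virtually class-$c$
nilpotent if and only if $\set{\lc{c+1}{K}}{K \normalo G}$ is finite.
Their obliquity theorem \cite[Theorem~2]{KQ} rests upon this.  It
concerns an infinite finitely generated profinite group~$G$ that is
\emph{Fitting-free}, meaning that it has no non-trivial abelian normal
subgroup, and states that $G$~is \JNNcF\ if and only if
\[
\Aset{H} = \set{\lc{c+1}{K}}{K \normalo G, \ \lc{c+1}{K} \nleq H}
\]
is finite for every open subgroup~$H$.  Three restrictions are present
here: finite generation, the absence of abelian normal subgroups, and
the bound~$c$ on the class.  In this article we determine how far each
of them can be removed.

We begin with the first theorem of Klopsch and Quick.  It is false for
general profinite groups \cite[Example~2.11]{KQ}, and the following
condition turns out to be the only obstruction:
\begin{center}
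  \Fc{c} \quad $\lc{c+1}{L}/\lc{c+2}{L}$ is finite for every open
  normal subgroup~$L$ of~$G$.
\end{center}

\begin{THM}
  \label{thm:1}
  Let $G$ be any profinite group and let $c \geq 0$.  The set
  $\set{\lc{c+1}{K}}{K \normalo G}$ is finite if and only if $G$~is
  virtually class-$c$ nilpotent and satisfies~\Fc{c}.
\end{THM}

Finitely generated virtually class-$c$ nilpotent groups
satisfy~\Fc{c}, so this contains \cite[Theorem~1]{KQ}.  It is proved
as Theorem~\ref{thm:finite} in Section~\ref{sec:prelims}.  We also
show there that no other outer commutator word can take the place
of~$\gamma_{c+1}$ in \cite[Theorem~1]{KQ}.

Our principal result is an obliquity theorem in Reid's form.  We write
\emph{JNNF} for just non-(virtually nilpotent), with no bound imposed
upon the class.

\begin{THM}
  \label{thm:2}
  Let $G$ be a profinite group that is not virtually nilpotent.
  \begin{enumerate}
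  \item For each $c \geq 0$, the group~$G$ is \JNNcF\ if and only if
    $G/\Ob_{G}(H)$ is virtually class-$c$ nilpotent for every open
    normal subgroup~$H$.
  \item Suppose that $G$~is finitely generated, or that $G$~is not
    virtually pro-$p$ for any prime~$p$.  Then $G$~is JNNF if and only
    if $G/\Ob_{G}(H)$ is virtually nilpotent for every open normal
    subgroup~$H$.
  \end{enumerate}
\end{THM}

Neither part assumes that $G$~is Fitting-free.  Part~(i) also
dispenses with finite generation, and part~(ii) with the bound on the
class.  Virtually nilpotent groups do have to be excluded from~(i), as
Example~\ref{ex:Heis} shows.

Part~(i) is Theorem~\ref{thm:bounded} in Section~\ref{sec:bounded}.
The proofs in \cite{KQ,Reid10} apply K\"onig's Lemma to a locally
finite graph of normal subgroups.  We instead work in a neighbourhood
of a single element and then use the compactness of $G \setminus H$.
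Together with Theorem~\ref{thm:1}, this gives the exact range of
validity of the criterion in \cite[Theorem~2]{KQ} (see
Theorem~\ref{thm:Aset}).

\begin{THM}
  \label{thm:3}
  Let $G$ be an infinite Fitting-free profinite group and let $c \geq
  0$.  Then $\Aset{H}$~is finite for every open subgroup~$H$ if and
  only if $G$~is \JNNcF\ and satisfies~\Fc{c}.
\end{THM}

Again \Fc{c}~is automatic for a finitely generated Fitting-free
\JNNcF\ group.  It cannot be omitted in general, by
Example~\ref{ex:JNAF}.

Part~(ii) of Theorem~\ref{thm:2} is established in
Section~\ref{sec:unbounded}, as Theorem~\ref{thm:unbounded}.  The
difficult case is that of a finitely generated virtually pro-$p$
group, where we show that a trivial oblique core would force a bound
on the class.  There are finitely generated JNNF groups that admit no
such bound (Example~\ref{ex:wreath}).

The two parts of Theorem~\ref{thm:2} suggest that the obliquity
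theorem might hold for every JNNF profinite group.  In
Section~\ref{sec:construction} we show that it does not, even for
Fitting-free groups (see Theorem~\ref{thm:counter}).

\begin{THM}
  \label{thm:4}
  For every prime~$p$ there is an infinite Fitting-free pro-$p$
  group~$G$ such that every proper quotient of every open subgroup
  of~$G$ is nilpotent, but $\Ob_{G}(H) = \1$ for some open normal
  subgroup~$H$.
\end{THM}

Thus one may give up finite generation or the bound on the class, but
not both.  The same construction produces hereditarily JNN$_{1}$F
groups in which no open subgroup has a just infinite normal subgroup.
The hereditarily \JNNcF\ groups built in \cite[Section~6]{KQ} are all
extensions of just infinite groups, and Klopsch and Quick ask in their
introduction for examples of another kind.


\section{Preliminaries}
\label{sec:prelims}

We first fix conventions and recall two standard lemmas.  We then
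prove Theorem~\ref{thm:1}.

Subgroups of profinite groups, submodules and ideals are understood to
be closed, homomorphisms to be continuous and generation to be
topological.  In particular, commutator subgroups, verbal subgroups
and products of ideals are closed.  We write $K \normalo G$ for an
open normal subgroup, put $[x,y] = x^{-1}y^{-1}xy$ and use left-normed
commutators.  Fitting's Theorem \cite[5.2.8]{Robinson}, that a product
of normal subgroups of classes $a$ and~$b$ has class at most~$a+b$,
will be used several times.

\begin{lemma}
  \label{lem:basic}
  Let $\X$ be a class of profinite groups closed under subgroups,
  quotients and finite direct products, and let $G$ be just
  non-(virtually~$\X$).
  \begin{enumerate}
  \item Any two non-trivial normal subgroups of~$G$ intersect
    non-trivially, and $G$~has no non-trivial finite normal subgroup.
  \item If $G$~is JNNF, then $\Cent{G}{V} = \1$ for every
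    $V \normalo G$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i)~If $K \cap L = \1$, then $G$~embeds in $G/K \times G/L$, so one
  of $K$ and~$L$ is trivial.  A finite normal subgroup meets some open
  normal subgroup trivially, and $G$~is infinite.

  (ii)~If $\mathrm{Z}(V) \neq \1$, then $V/\mathrm{Z}(V)$ is virtually
  nilpotent and hence so is~$G$.  Thus $\Cent{G}{V} \cap V = \1$, so
  the normal subgroup~$\Cent{G}{V}$ is finite and therefore trivial.
\end{proof}

The next lemma records what we need of Reid's narrow subgroups
\cite[Lemmas 3.2 and~3.3]{Reid-corr}.  A \emph{narrow pair} $(A,M)$
consists of normal subgroups $M < A$ of~$G$, with $A/M$ finite, such
that every normal subgroup of~$G$ properly contained in~$A$ lies
in~$M$.  Note that $M \neq \1$ when $G$~is as in
Lemma~\ref{lem:basic}.

\begin{lemma}
  \label{lem:narrow}
  Let $K$ be a non-trivial normal subgroup of a profinite group~$G$.
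  Then there is a narrow pair $(A,M)$ with $A \leq K$.  For any narrow
  pair $(A,M)$, if $L \normal G$ and $A \leq LM$, then $A \leq L$.
\end{lemma}

\begin{proof}
  Choose $V \normalo G$ with $K \nleq V$.  By compactness and Zorn's
  Lemma, there is a normal subgroup $A \leq K$ of~$G$ that is minimal
  subject to $A \nleq V$.  Put $M = A \cap V$.  For the second claim,
  $A = (A \cap L)M$, so $A \cap L \nleq M$ and hence $A \cap L = A$.
\end{proof}


\subsection{Lower central terms in virtually nilpotent profinite groups}

Fix $c \geq 0$.  For a profinite group~$L$ and $j \geq 1$, the
commutator of length~$j$ induces a continuous map $\mu_{j} \colon
L^{j} \to \lc{j}{L}/\lc{j+1}{L}$.  It is a homomorphism in each
variable and its image generates the target.

\begin{lemma}
  \label{lem:factors}
  Let $L$ be a profinite group.
  \begin{enumerate}
  \item If $L/\lc{c+2}{L}$ is virtually class-$c$ nilpotent, then
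    $\lc{c+1}{L}/\lc{c+2}{L}$ has finite exponent.  In particular, it
    is finite when $L$~is finitely generated.
  \item If $\lc{c+1}{L}/\lc{c+2}{L}$ is finite, then
    $\lc{c+1}{L}/\lc{j}{L}$ is finite for all $j > c$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i)~If $L/\lc{c+2}{L}$ has a class-$c$ nilpotent normal subgroup of
  index~$k$, then $\mu_{c+1}(x_{0},\dots,x_{c})^{k^{c+1}} =
  \mu_{c+1}(x_{0}^{k},\dots,x_{c}^{k}) = 1$.

  (ii)~The map~$\mu_{c+1}$ is locally constant on a compact space, so
  there is $Z \normalo L$ such that $\mu_{c+1}$~is trivial whenever
  its first argument lies in~$Z$.  The same then holds for~$\mu_{j}$
  for all $j > c$.  By the Jacobi identity, a left-normed product in a
  Lie ring is an integral combination of left-normed products of the
  same elements that begin with any prescribed one of them.  Hence
  $\mu_{j}$~is trivial whenever any of its arguments lies in~$Z$, and
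  so it factors through~$(L/Z)^{j}$.  The abelian group
  $\lc{j}{L}/\lc{j+1}{L}$ is therefore generated by finitely many
  elements of finite order.
\end{proof}

Part~(i) justifies the assertions in the introduction that \Fc{c}~is
automatic in the finitely generated cases.

\begin{lemma}
  \label{lem:necessary}
  Let $G$ be a profinite group in which $\Aset{H}$~is finite for every
  open subgroup~$H$.
  \begin{enumerate}
  \item If $K \normal G$ and $\lc{c+1}{K} \neq \1$, then $\lc{c+1}{K}
    = \lc{c+1}{KU}$ for some $U \normalo G$.
  \item If $L \normalo G$ and $L/\lc{c+2}{L}$ is virtually class-$c$
    nilpotent, then the factor $\lc{c+1}{L}/\lc{c+2}{L}$ is finite.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i)~Choose $H$ with $\lc{c+1}{K} \nleq H$.  The subgroups
  $\lc{c+1}{KU}$, for $U \normalo G$, form a downward directed subset
  of~$\Aset{H}$, which therefore has a least member.  This member
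  is~$\lc{c+1}{K}$, because $\lc{c+1}{K} \leq \lc{c+1}{KU} \leq
  \lc{c+1}{K}\,U$ for all~$U$.

  (ii)~We may assume that $\lc{c+1}{L} \nleq H$ for some open
  subgroup~$H$.  For a finite subset~$X$ of~$L$, let $K_{X}$ be its
  normal closure in~$G$.  The subgroups~$\lc{c+1}{K_{X}}$ form an
  upward directed family that generates~$\lc{c+1}{L}$.  By~(i), those
  not contained in~$H$ belong to the finite set~$\Aset{H}$.  Hence
  $\lc{c+1}{L} = \lc{c+1}{K_{X}}$ for some~$X$.  An element of~$L$ has
  at most $|G:L|$ conjugates modulo~$L'$, so $K_{X}L'/L'$ is finitely
  generated.  By multilinearity of~$\mu_{c+1}$, the abelian group
  $\lc{c+1}{L}/\lc{c+2}{L}$ is finitely generated.  It has finite
  exponent by Lemma~\ref{lem:factors}(i).
\end{proof}

We can now prove Theorem~\ref{thm:1}.  Sorting the normal
subgroups~$K$ according to the product~$KN$, as we do below, is an
idea from \cite[Theorem~2.10]{KQ}.

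\begin{thm}
  \label{thm:finite}
  For a profinite group~$G$, the following conditions are equivalent:
  \begin{enumerate}
  \item the set $\set{\lc{c+1}{K}}{K \normalo G}$ is finite;
  \item the set $\set{\lc{c+1}{K}}{K \normal G}$ is finite;
  \item $G$~is virtually class-$c$ nilpotent and satisfies~\Fc{c}.
  \end{enumerate}
\end{thm}

\begin{proof}
  Clearly (ii) implies~(i).  If (i)~holds, then the set in question is
  finite and downward directed with trivial intersection, so it
  contains~$\1$.  Thus $G$~is virtually class-$c$ nilpotent, and
  Lemma~\ref{lem:necessary}(ii) gives~\Fc{c}.

  Assume~(iii) and take $N \normalo G$ with $\lc{c+1}{N} = \1$.  Let
  $K \normal G$ and put $L = KN$.  Fitting's Theorem, applied in
  $L/\lc{c+1}{K}$, gives
  \[
  \lc{2c+1}{L} \leq \lc{c+1}{K} \leq \lc{c+1}{L}.
  \]
  There are finitely many possibilities for~$L$, and for each of them
  $\lc{c+1}{L}/\lc{2c+1}{L}$ is finite by Lemma~\ref{lem:factors}(ii).
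  Hence (ii)~holds.
\end{proof}

An outer commutator word either defines a term of the lower central
series or is a law in all metabelian groups.  The next result
therefore shows that, among such words, \cite[Theorem~1]{KQ} holds
only for those of the first kind.

\begin{prop}
  \label{prop:words}
  Let $w$ be a non-trivial word that is a law in $C_{p} \wr \Z$.  Then
  there is a finitely generated pro-$p$ group~$G$ that has an open
  subgroup satisfying~$w$, but for which $\set{w(K)}{K \normalo G}$ is
  infinite.
\end{prop}

\begin{proof}
  Let $T_{k}$ be the group of upper unitriangular $k \times k$
  matrices over~$\Fp$.  The word~$w$ is a law in $T_{2} \cong C_{p}$.
  It is not a law in every~$T_{k}$, since free groups are residually
  finite $p$-groups.  Let $k$ be largest such that $w(T_{k}) = \1$.
  Let $X$ be the natural column module for~$T_{k-1}$ and $Y_{0}$ the
  natural row module for~$T_{2}$.  Block decomposition gives
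  \[
  T_{k} \cong X \rtimes T_{k-1} \qquad\text{and}\qquad
  T_{k+1} \cong (X \otimes Y_{0}) \rtimes (T_{k-1} \times T_{2}).
  \]
  Let $C \cong \Z_{p}$ and $Y = \Fp[[C]]$, and put $G = (X \otimes Y)
  \rtimes (T_{k-1} \times C)$.  This is a finitely generated pro-$p$
  group.  Its open subgroup $(X \otimes Y) \rtimes C$ embeds in a
  direct power of $Y \rtimes C = \varprojlim C_{p} \wr C_{p^{n}}$, and
  so satisfies~$w$.

  The normal subgroup $K = (X \otimes Y) \rtimes T_{k-1}$ embeds in a
  Cartesian power of~$T_{k}$, so $w(K) = \1$.  The open normal
  subgroups $K_{j} = KC^{p^{j}}$ descend to~$K$, and therefore
  $\bigcap_{j} w(K_{j}) = \1$.  Now map $C^{p^{j}}$ onto~$T_{2}$.
  Since $Y$~is a free $\Fp[[C^{p^{j}}]]$-module, it maps onto the
  cyclic module~$Y_{0}$.  Hence $K_{j}$~maps onto~$T_{k+1}$, and
  $w(K_{j}) \neq \1$ for all~$j$.  The descending chain~$w(K_{j})$
  thus has infinitely many distinct terms.
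\end{proof}


\section{Characterization of \JNNcF\ profinite groups}
\label{sec:bounded}

In this section we prove Theorem~\ref{thm:2}(i) and
Theorem~\ref{thm:3}.  A normal subgroup is the intersection of the
open normal subgroups containing it, so $\Ob_{G}(H)$ lies in every
normal subgroup that is not contained in~$H$.  In particular, each
non-trivial normal subgroup contains an oblique core.  This proves the
``if'' direction in both parts of Theorem~\ref{thm:2}.  For the other
direction we must show that oblique cores are non-trivial, and we
first reduce this to a local question.

\begin{defn}
  An element~$g$ of a profinite group~$G$ is \emph{anchored} if there
  are a neighbourhood~$O$ of~$g$ and a non-trivial normal subgroup~$A$
  of~$G$ such that every normal subgroup of~$G$ that meets~$O$
  contains~$A$.
\end{defn}

\begin{lemma}
  \label{lem:local}
  Let $G$ be as in Lemma~\ref{lem:basic}.  If every non-identity
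  element of~$G$ is anchored, then $\Ob_{G}(H) \neq \1$ for all
  $H \normalo G$.
\end{lemma}

\begin{proof}
  Cover the compact set $G \setminus H$ by finitely many
  neighbourhoods $O_{1}, \dots, O_{n}$ as in the definition, with
  corresponding normal subgroups $A_{1}, \dots, A_{n}$.  Then
  $\Ob_{G}(H)$ contains $H \cap A_{1} \cap \dots \cap A_{n}$, which is
  non-trivial by Lemma~\ref{lem:basic}(i).
\end{proof}

The following proposition deals with Fitting-free \JNNcF\ groups.  It
applies equally to the class of groups satisfying any given law, and
we shall use it in the next section for pronilpotent groups.

\begin{prop}
  \label{prop:residual}
  Let $\X$ be a class of profinite groups closed under subgroups,
  quotients and Cartesian products.  Let $G$ be a just
  non-(virtually~$\X$) profinite group with no non-trivial normal
  $\X$-subgroup.  Then every non-identity element of~$G$ is anchored.
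\end{prop}

\begin{proof}
  Let $K$ be the normal closure of an element $g \neq 1$, and let
  $K^{\X}$ be the smallest normal subgroup of~$K$ with quotient
  in~$\X$.  This is a non-trivial normal subgroup of~$G$.  Choose a
  narrow pair $(A,M)$ with $A \leq K^{\X}$.  Since $M \neq \1$, there
  is $U \normalo G$ with $M \leq U$ and $U/M \in \X$.

  Let $L$ be a normal subgroup that meets~$gU$, so that $K \leq LU$.
  The group $LU/LM$ is a quotient of~$U/M$ and so belongs to~$\X$, as
  does the image of~$K$ in it.  Thus $A \leq K^{\X} \leq LM$, and
  Lemma~\ref{lem:narrow} gives $A \leq L$.
\end{proof}

We turn to groups with an abelian normal subgroup.  As is customary
for just non-$\mathcal{P}$ groups (compare \cite{deFalco,Quick}), we
treat this subgroup as a module.  Until the end of
Proposition~\ref{prop:abelian}, let $G$ be a \JNNcF\ profinite group
that is not virtually nilpotent, and let $B$ be a non-trivial abelian
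normal subgroup, written additively.  Put
\[
m = c+1, \qquad \Gamma = G/\Cent{G}{B}, \qquad
\Lambda = \hat{\Z}[[\Gamma]].
\]
Then $\Gamma$~is virtually nilpotent and $B$~is a right
$\Lambda$-module.  For $V \normalo \Gamma$, let $I_{V}$ be the kernel
of $\Lambda \to \hat{\Z}[\Gamma/V]$.  We record three facts.
\begin{enumerate}[label=(\alph*)]
\item For every non-zero submodule~$M$ of~$B$, we have $BI_{V}^{m}
  \subseteq M$ for all sufficiently small $V \normalo \Gamma$.
\item If $0 \neq b \in B$ and $V \normalo \Gamma$, then
  $b(v_{1}-1)\cdots(v_{m}-1) \neq 0$ for some $v_{1}, \dots, v_{m} \in
  V$.
\item If $\theta$ is a non-zero endomorphism of the group~$B$ that
  commutes with an open subgroup of~$\Gamma$, then $\ker\theta$
  contains no non-zero submodule.
\end{enumerate}
For~(a), let $U/M$ be a class-$c$ nilpotent open normal subgroup
of~$G/M$.  By Fitting's Theorem $UB/M$ has class at most~$m$, so any
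$V$ inside the image of~$U$ will serve.  Fact~(b) follows by repeated
use of Lemma~\ref{lem:basic}(ii).  For~(c), suppose that $M\theta = 0$
with $M \neq 0$, and choose $V$ as in~(a) so as to commute
with~$\theta$.  Then $(b\theta)(v_{1}-1)\cdots(v_{m}-1) = 0$ for all
$b \in B$ and $v_{i} \in V$, so $\theta = 0$ by~(b).

\begin{lemma}
  \label{lem:central}
  Let $M$ be a non-zero submodule of~$B$.  Then
  \begin{enumerate}
  \item some central element~$\pi$ of the group ring~$\Z\Gamma$ acts
    injectively on~$B$ and satisfies $B\pi \subseteq M$;
  \item $B/M$ has finite exponent.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i)~Choose a nilpotent~$V$ as in~(a).  By~(b) it is non-trivial, so
  its centre contains an element $z \neq 1$.  The conjugates $z_{1},
  \dots, z_{r}$ of~$z$ in~$\Gamma$ are finite in number and central
  in~$V$.  Put $x_{i} = z_{i}-1$.  The elementary symmetric
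  polynomials $e_{1}, \dots, e_{r}$ in the~$x_{i}$ are central
  in~$\Z\Gamma$ and lie in~$I_{V}$.  If they all annihilated~$B$, then
  so would each~$x_{i}^{r}$.  The commuting nilpotent
  operators~$x_{i}$ would then have a non-zero common kernel, which is
  a submodule because $\Gamma$~permutes them.  This contradicts~(c)
  with $\theta = x_{1}$.  Hence some~$e_{j}$ does not annihilate~$B$.
  Its kernel is a submodule and so is zero by~(c).  Take $\pi =
  e_{j}^{m}$.

  (ii)~With $\pi$ as in~(i), use~(a) to choose a new~$V$ such that
  $BI_{V}^{m} \subseteq B\pi^{m+1}$.  The centre of
  $\mathbb{Q}[\Gamma/V]$ is a product of fields, so the image of~$\pi$
  there has square-free minimal polynomial.  Hence $\pi f(\pi) \in
  I_{V}$ for some $f \in \Z[X]$ with $f(0) \neq 0$.  It follows that
  $Bf(\pi)^{m}\pi^{m} \subseteq B\pi^{m+1}$.  As $\pi$~is injective,
  $Bf(\pi)^{m} \subseteq B\pi$, and therefore $f(0)^{m}B \subseteq
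  B\pi \subseteq M$.
\end{proof}

\begin{prop}
  \label{prop:abelian}
  Under the above assumptions, every non-identity element of~$G$ is
  anchored.
\end{prop}

\begin{proof}
  Let $1 \neq g \in G$ and choose $W \normalo G$ with $\lc{m}{W} \leq
  B$.  By Lemma~\ref{lem:basic}(ii), there are $w_{1}, \dots, w_{m}
  \in W$ such that $b = [g,w_{1},\dots,w_{m}]$ is non-trivial.  The
  map $\phi \colon h \mapsto [h,w_{1},\dots,w_{m}]$ is continuous
  from~$G$ to~$B$ and sends each normal subgroup into itself.

  Apply Lemma~\ref{lem:central}(i) to obtain~$\pi$ with $B\pi
  \subseteq b\Lambda$.  Then $b\pi^{m} \neq 0$, so there is a narrow
  pair $(A,M)$ with $A \subseteq b\pi^{m}\Lambda$.  By~(a) and
  Lemma~\ref{lem:central}(ii), there are $V \normalo \Gamma$ and $q
  \geq 1$ such that the open ideal $J = I_{V} + q\Lambda$ satisfies
  $BJ^{m} \subseteq M$.  Now $bJ$~is open in~$b\Lambda$, so
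  \[
  B_{1} = \set{u \in B}{u\pi \in bJ}
  \]
  is an open subgroup of~$B$.  Let $O$ be the inverse image of
  $b + B_{1}$ under~$\phi$.  This is a neighbourhood of~$g$.

  Suppose that $L \normal G$ meets~$O$.  The submodule $L \cap B$ then
  contains $b-u$ for some $u \in B_{1}$.  Write $u\pi = b\lambda$ with
  $\lambda \in J$.  Then $L \cap B$ contains $b(\pi-\lambda)$ and,
  since $\pi$~is central, it also contains
  \[
  b(\pi-\lambda)(\pi^{m-1} + \pi^{m-2}\lambda + \dots + \lambda^{m-1})
  = b\pi^{m} - b\lambda^{m}.
  \]
  As $b\lambda^{m} \in M$, we obtain $A \subseteq b\pi^{m}\Lambda
  \subseteq (L \cap B) + M$.  Hence $A \leq L$ by
  Lemma~\ref{lem:narrow}.
\end{proof}

\begin{thm}
  \label{thm:bounded}
  Let $G$ be a profinite group that is not virtually nilpotent.  Then
  $G$~is \JNNcF\ if and only if $G/\Ob_{G}(H)$ is virtually class-$c$
  nilpotent for every $H \normalo G$.
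\end{thm}

\begin{proof}
  We have already dealt with the ``if'' direction.  Suppose that
  $G$~is \JNNcF.  If $G$~has no non-trivial class-$c$ nilpotent normal
  subgroup, then Proposition~\ref{prop:residual} applies.  Otherwise
  $G$~has a non-trivial abelian normal subgroup and
  Proposition~\ref{prop:abelian} applies.  In either case $\Ob_{G}(H)
  \neq \1$ by Lemma~\ref{lem:local}, so $G/\Ob_{G}(H)$ is a proper
  quotient.
\end{proof}

\begin{thm}
  \label{thm:Aset}
  Let $G$ be an infinite Fitting-free profinite group.  Then
  $\Aset{H}$~is finite for every open subgroup~$H$ if and only if
  $G$~is \JNNcF\ and satisfies~\Fc{c}.
\end{thm}

\begin{proof}
  No non-trivial normal subgroup of~$G$ is nilpotent.  In particular,
  $G$~is not virtually nilpotent.

  Suppose that every~$\Aset{H}$ is finite.  If $\1 \neq K \normal G$,
  then Lemma~\ref{lem:necessary}(i) provides $U \normalo G$ with
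  $\lc{c+1}{U} \leq \lc{c+1}{K} \leq K$.  Thus $G$~is \JNNcF.  For $L
  \normalo G$ the quotient $G/\lc{c+2}{L}$ is proper, so
  Lemma~\ref{lem:necessary}(ii) yields~\Fc{c}.

  Conversely, suppose that $G$~is \JNNcF\ and satisfies~\Fc{c}.
  Replacing $H$ by its core does not alter~$\Aset{H}$, so we may
  assume $H \normalo G$.  Put $R = \Ob_{G}(H)$.  The group~$G/R$
  inherits~\Fc{c}, and it is virtually class-$c$ nilpotent by
  Theorem~\ref{thm:bounded}.  Every member~$\lc{c+1}{K}$ of~$\Aset{H}$
  contains~$R$ and satisfies $\lc{c+1}{K}/R = \lc{c+1}{K/R}$.  So
  $\Aset{H}$~is finite by Theorem~\ref{thm:finite}.
\end{proof}

Theorem~\ref{thm:bounded} does not extend to all virtually nilpotent
\JNNcF\ groups.

\begin{example}
  \label{ex:Heis}
  Let $G = \langle x,y \rangle$ be the Heisenberg group over~$\Z_{p}$
  and put $z = [x,y]$.  Every non-trivial normal subgroup contains an
  open subgroup of~$\langle z \rangle$, so $G$~is JNN$_{1}$F.  Choose
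  $H \normalo G$ with $z \notin H$.  For all large~$n$, the normal
  subgroup $K_{n} = \langle x^{p^{n}}z, z^{p^{n}} \rangle$ is not
  contained in~$H$.  An element common to infinitely many~$K_{n}$ lies
  in~$\langle z \rangle$, while $K_{n} \cap \langle z \rangle =
  \langle z^{p^{n}} \rangle$.  Hence $\Ob_{G}(H) = \1$.
\end{example}


\section{Characterization of JNNF profinite groups}
\label{sec:unbounded}

We now drop the bound on the class and prove Theorem~\ref{thm:2}(ii).
The first lemma will reduce the problem to virtually pro-$p$ groups.

\begin{lemma}
  \label{lem:prop}
  A JNNF profinite group~$G$ with a non-trivial pronilpotent normal
  subgroup is virtually pro-$p$ for some prime~$p$.
\end{lemma}

\begin{proof}
  For some prime~$p$ there is a narrow pair $(A,M)$ in which $A$~is a
  pro-$p$ group.  As $M \neq \1$, there is $U \normalo G$ containing
  $M$ with $U/M$ nilpotent, and by Fitting's Theorem we may assume
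  that $A \leq U$.  Let $Q$ be a Sylow pro-$q$ subgroup of~$U$, where
  $q \neq p$.  Then $QA \normal G$ and $[A,Q] \leq M$.  Also $A' < A$,
  so $A' \leq M$.

  By coprime action, $\bar{A} = A/A'$ is the direct product of
  $\Cent{\bar{A}}{Q}$ and~$[\bar{A},Q]$.  The second factor lies
  in~$M/A'$, so the first does not.  The first factor equals
  $\Cent{\bar{A}}{QA}$ and is thus $G$-invariant, so it is the whole
  of~$\bar{A}$.  Therefore $Q$~centralizes~$A/A'$ and hence, by
  coprimality, it centralizes~$A$.  Now $Q$~is characteristic in $QA =
  Q \times A$, so $Q \normal G$, and Lemma~\ref{lem:basic}(i) forces
  $Q = \1$.  Thus $U$~is a pro-$p$ group.
\end{proof}

For finitely generated groups we use the theory of groups of finite
rank in~\cite{DDMS}.  Finitely generated virtually nilpotent profinite
groups have finite rank, and so does~$\GL_{n}(\Z_{p})$.  Put
$\mathbf{p} = p$ for odd~$p$ and $\mathbf{p} = 4$ for $p = 2$.  A
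pro-$p$ group~$W$ is \emph{powerful} if $W' \leq W^{\mathbf{p}}$.  A
powerful $d$-generator pro-$p$ group has rank at most~$d$, and a
pro-$p$ group of finite rank has a powerful open characteristic
subgroup \cite[Theorems 3.8 and~3.10]{DDMS}.  The dimension of a
pro-$p$ group of finite rank is additive in extensions
\cite[Theorem~4.8]{DDMS} and vanishes only for finite groups.

\begin{lemma}
  \label{lem:rank}
  Let $G$ be a finitely generated JNNF profinite group with an open
  normal pro-$p$ subgroup~$P$, and let $H \normalo G$.  Then the rank
  of~$PL/L$ is bounded as $L$~ranges over the normal subgroups of~$G$
  not contained in~$H$.
\end{lemma}

\begin{proof}
  Let $g \in G \setminus H$ have normal closure~$K$.  Since $G/K$~has
  finite rank, there is $W \normalo G$ with $W \leq P$ and $W' \leq
  W^{\mathbf{p}}K$.  The normal subgroup $U = W^{\mathbf{p}}\lc{3}{W}$
  is open, since $W/U$ is a finitely generated nilpotent group of
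  finite exponent.

  If $L \normal G$ meets~$gU$, then $K \leq UL$, and so $\bar{W} =
  WL/L$ satisfies $\bar{W}' \leq \bar{W}^{\mathbf{p}}\lc{3}{\bar{W}}$.
  The second and third lower central terms of the pro-$p$ group
  $\bar{W}/\bar{W}^{\mathbf{p}}$ then coincide, so they are trivial
  and $\bar{W}$~is powerful.  Hence $PL/L$ has rank at most $d(W) +
  \log_{p}|P:W|$, where $d(W)$ is the minimal number of generators.
  Finitely many such cosets~$gU$ cover $G \setminus H$.
\end{proof}

The proof of the next lemma passes from a residual bound on the rank
to representations of bounded degree.  This idea was used for abstract
groups by Segal~\cite{Segal}.  We need two classical facts.  By a
theorem of Zassenhaus, soluble linear groups of degree~$r$ over fields
have derived length bounded in terms of~$r$ \cite[15.1.3]{Robinson}.
By a theorem of Artin and Tate, a Noetherian domain whose non-zero
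prime ideals all contain a fixed non-zero element has Krull dimension
at most~$1$ \cite[Theorem~146]{Kaplansky}.

\begin{lemma}
  \label{lem:linear}
  Let $P$ be an insoluble finitely generated pro-$p$ group that is
  residually a finite group of rank at most~$r$.  Then some open
  characteristic subgroup of~$P$ has an insoluble quotient of finite
  rank.
\end{lemma}

\begin{proof}
  Let $Q$ be a finite quotient of~$P$ of rank at most~$r$, and let $E$
  be a maximal abelian normal subgroup of~$Q$, so that $\Cent{Q}{E} =
  E$.  Let $p^{a_{1}} < \dots < p^{a_{k}}$ be the distinct orders of
  the cyclic factors of~$E$, and put $a_{0} = 0$.  Then $k \leq r$,
  and $E^{p^{a_{j-1}}}/E^{p^{a_{j}}}$ is a free
  $\Z/p^{a_{j}-a_{j-1}}\Z$-module of rank at most~$r$.  The subgroup
  of~$Q$ that acts trivially on these $k$~factors is, modulo~$E$,
  nilpotent of class less than~$r$.  It thus has derived length at
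  most~$r$.  Letting $Q$ vary, and adding trivial summands where
  necessary, we obtain a representation with soluble kernel
  \[
  \rho \colon P \to \GL_{r}(\Omega), \qquad\text{where}\quad
  \Omega = \prod_{i} \Z/p^{n_{i}}\Z .
  \]

  Let $P_{1}$ be the intersection of the kernels of the finitely many
  homomorphisms $P \to \GL_{r}(\Fp)$.  It is an open characteristic
  subgroup, so it is finitely generated and insoluble.  As $y$ runs
  through a finite generating set of~$P_{1}$, the entries of
  $\rho(y)-1$ lie in~$p\Omega$.  The closed subring~$R$ that they
  generate is therefore a quotient of some $\Z_{p}[[X_{1}, \dots,
  X_{n}]]$.  So $R$~is a Noetherian local ring with residue
  field~$\Fp$, its maximal ideal~$\m$ lies in~$p\Omega$, and
  $\rho(P_{1}) \leq 1 + \mathrm{M}_{r}(\m)$.

  Let $\mathcal{S}$ be the set of prime ideals~$\mathfrak{p}$ of~$R$
  for which $R/\mathfrak{p}$ is a free $\Z_{p}$-module of finite rank.
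  We claim that $J = \m \cap \bigcap \mathcal{S}$ is nilpotent.
  Otherwise some $f \in J$ is not nilpotent.  Then $pf$~is not
  nilpotent either, because $f^{2} \in pf\Omega$.  Choose a prime
  ideal~$\mathfrak{p}$ that is maximal subject to $pf \notin
  \mathfrak{p}$, and put $D = R/\mathfrak{p}$.  By the Artin--Tate
  theorem, $D$~has dimension at most~$1$.  Since $p \neq 0$ in~$D$,
  the ring $D/pD$ is Artinian and hence finite.  Consequently the
  torsion-free abelian pro-$p$ group~$D$ is finitely generated.  Thus
  $\mathfrak{p} \in \mathcal{S}$, contrary to $f \notin \mathfrak{p}$.
  This proves the claim.

  It follows that the homomorphism $P_{1} \to \prod_{\mathfrak{p} \in
  \mathcal{S}} \GL_{r}(R/\mathfrak{p})$ has soluble kernel.  By the
  theorem of Zassenhaus, the image of~$P_{1}$ in some
  $\GL_{r}(R/\mathfrak{p})$ is insoluble.  This image is linear
  over~$\Z_{p}$ and so has finite rank.
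\end{proof}

\begin{thm}
  \label{thm:unbounded}
  Let $G$ be a profinite group that is not virtually nilpotent.
  Suppose that $G$~is finitely generated, or that it is not virtually
  pro-$p$ for any prime~$p$.  Then $G$~is JNNF if and only if
  $G/\Ob_{G}(H)$ is virtually nilpotent for every $H \normalo G$.
\end{thm}

\begin{proof}
  Only the ``only if'' direction remains.  Suppose, for a
  contradiction, that $G$~is JNNF and $\Ob_{G}(H) = \1$ for some~$H$.
  By Lemma~\ref{lem:local} and Proposition~\ref{prop:residual},
  applied to the class of pronilpotent groups, $G$~has a non-trivial
  pronilpotent normal subgroup.  By Lemma~\ref{lem:prop}, it has an
  open normal pro-$p$ subgroup~$P$.  Our hypothesis now says that
  $G$~is finitely generated, so its proper quotients have finite rank.

  We claim that $G$~has a non-trivial normal subgroup~$B$ such that
  every non-trivial normal subgroup of~$G$ contained in~$B$ is open
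  in~$B$.  If $G$~has finite rank, we may take for~$B$ a non-trivial
  normal subgroup of~$G$ inside~$P$ of least dimension.

  Suppose that $P$~is insoluble.  Since $\Ob_{G}(H) = \1$ and $PH/H$
  is finite, Lemma~\ref{lem:rank} shows that $P$~is residually a
  finite group of bounded rank.  Lemma~\ref{lem:linear} then gives
  $P_{1} \normalo G$ and $N \normal P_{1}$ such that $P_{1}/N$ is an
  insoluble pro-$p$ group of finite rank.  Let $N_{0}$ be the
  intersection of the finitely many conjugates of~$N$.  Then $G/N_{0}$
  has finite rank.  It is not virtually nilpotent, because a virtually
  soluble pro-$p$ group is soluble.  So $N_{0} = \1$ and $G$~has
  finite rank.

  Suppose instead that $P$~is soluble, and let $E$ be the last
  non-trivial term of its derived series.  If $E^{p} \neq \1$, then
  $E/E^{p}$ has finite rank and so is finite.  In that case $E$~is
  finitely generated, and again $G$~has finite rank.  If $E^{p} = \1$,
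  we may take $B = E$: for each non-trivial normal subgroup $E_{0}
  \leq E$ of~$G$, the group $E/E_{0}$ is elementary abelian of finite
  rank.  The claim is proved.

  Choose $c$ such that $G/B$~is virtually class-$c$ nilpotent.  If $\1
  \neq K \normal G$, then $K \cap B$ is non-trivial and hence open
  in~$B$.  An open subgroup of $G/(K \cap B)$ therefore embeds
  in~$G/B$, so $G/K$~is virtually class-$c$ nilpotent.  Thus $G$~is
  \JNNcF, and Theorem~\ref{thm:bounded} contradicts $\Ob_{G}(H) = \1$.
\end{proof}


\section{Constructions of JNNF groups}
\label{sec:construction}

This section supplies the examples promised in the introduction.  The
first two are congruence subgroups of~$\mathrm{SL}_{3}$ over
non-Noetherian profinite domains.  The third is an iterated wreath
product.

\subsection{Hereditarily JNNF groups via Hahn series}

Fix a prime~$p$.  The formal series $\sum_{s} a_{s}t^{s}$, with
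coefficients in~$\Fp$ and well-ordered support in~$\mathbb{R}$, form
the field of Hahn series (see~\cite{Neumann}).  Recall that the sum of
two well-ordered subsets of~$\mathbb{R}$ is well-ordered, and that
each of its elements arises as a sum in only finitely many ways.

Let $S$ be a well-ordered additive submonoid of the non-negative reals
whose least positive element is~$1$, and let $R$ be the ring of series
supported in~$S$.  It is a domain.  Each coefficient of a product
depends on finitely many coefficients of the factors, so $R$~is a
profinite ring in the product topology on~$\Fp^{S}$.  It is local, its
maximal ideal~$\m$ consists of the series without constant term, and
the elements of~$\m^{j}$ are supported in $[j,\infty)$.  For an ideal
$I \subseteq \m$, let $G(I)$ be the kernel of $\mathrm{SL}_{3}(R) \to
\mathrm{SL}_{3}(R/I)$.  Then $[G(I),G(J)] \leq G(IJ)$, and $G_{S} =
G(\m)$ is an infinite pro-$p$ group.  We write $e_{ij}(a)$ for the
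elementary matrix with entry~$a$ in position~$(i,j)$.

The following lemma is proved by the classical commutator calculation
with transvections (compare~\cite{Bass}).

\begin{lemma}
  \label{lem:congruence}
  Let $K$ be a non-trivial normal subgroup of an open subgroup
  of~$G_{S}$.  Then $G(fR) \leq K$ for some non-zero $f \in \m$.  In
  particular, every open subgroup of~$G_{S}$ is Fitting-free.
\end{lemma}

\begin{proof}
  The group~$K$ is normalized by~$G(I)$ for some non-zero ideal~$I$.
  Let $F$ be the field of fractions of~$R$.  A transvection is a
  matrix $1+u\phi$, where $u$~is a non-zero column and $\phi$~is a
  non-zero row over~$F$ with $\phi u = 0$.  It determines a flag
  $(Fu,\ker\phi)$ in the projective plane.  After scaling, every flag
  arises from a transvection in~$G(I)$.

  We first find a transvection in~$K$.  Let $1 \neq g \in K$.  The
  only cube root of unity in $1+\m$ is~$1$, so $g$~is not scalar.
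  Choose $u$ that is not an eigenvector of~$g$, and a transvection
  $\tau = 1+u\psi \in G(I)$.  Then $h = [g,\tau]$ is a non-identity
  element of~$K$, and the image of $h-1$ lies in $W = Fu + Fg^{-1}u$.
  Let $\phi$ have kernel~$W$, so that $\phi h = \phi$.  If $h$~fixes
  $W$ pointwise, it is a transvection.  Otherwise choose $w \in W$
  with $hw \neq w$ and $1+w\phi \in G(I)$.  Then $K$~contains the
  transvection $[h,1+w\phi] = 1+(w-h^{-1}w)\phi$.

  Next suppose that $1+u\phi \in K$, and let $\phi'$ be a row,
  independent of~$\phi$, with $\phi'u = 0$.  Choose $u'$ with $\phi'u'
  = 0 \neq \phi u'$ and $1+u'\phi' \in G(I)$.  Then
  \[
  [1+u\phi,\,1+u'\phi'] = 1+(\phi u')\,u\phi' \in K.
  \]
  So, among flags of transvections in~$K$, we may change the line
  while keeping the point.  Dually, we may change the point while
  keeping the line.  Any two flags are joined by such moves, and hence
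  $K$~contains some $e_{ij}(a_{ij})$ with $a_{ij} \neq 0$ for all $i
  \neq j$.  The relations $[e_{ik}(a_{ik}),e_{kj}(x)] =
  e_{ij}(a_{ik}x)$, for $x \in I$, now give a non-zero $a \in \m$ with
  $e_{ij}(aR) \subseteq K$ for all $i \neq j$.

  Finally, let $b \in aR$ and $y = 1+ab$.  The element
  $e_{ji}(-b/y)\,e_{ij}(a)\,e_{ji}(b)\,e_{ij}(-a/y)$ of~$K$ is the
  diagonal matrix with $y$ and~$y^{-1}$ in positions $i$ and~$j$.
  Thus $K$~contains the diagonal matrices in~$G(a^{2}R)$, and Gaussian
  elimination gives $G(a^{2}R) \leq K$.  This subgroup is non-abelian.
\end{proof}

We shall also need to control division in~$R$.  Let $f \in R$ be
non-zero with least exponent~$s$, and write $f = \alpha t^{s}(1-h)$,
where $\alpha \in \Fp$ and $h$~has positive exponents.  In the field
of Hahn series, $f^{-1} = \alpha^{-1}t^{-s}\sum_{j \geq 0}h^{j}$.
Hence, for $g_{1}, \dots, g_{c} \in R$, each exponent occurring in
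$g_{1}\cdots g_{c}/f$ has the form
\begin{equation}
  \label{eq:exponent}
  r = a_{1} + \dots + a_{c} + \delta_{1} + \dots + \delta_{j} - s,
\end{equation}
where $j \geq 0$, each~$a_{i}$ is an exponent of~$g_{i}$, and
each~$\delta_{i}$ is positive with $s+\delta_{i} \in S$.

For $s \in \Z[1/2]$, let $\sigma(s)$ be the number of ones in the
binary expansion of $\lceil s \rceil - s$, and define
\[
S_{1} = \set{s \in \Z[1/2]}{s \geq 0, \ \sigma(s) \leq s^{2}}.
\]
Sets of exponents defined by bounded digit sums appear in Kedlaya's
work~\cite{Kedlaya} on algebraic closures of power series fields.
Since $\sigma$~is subadditive, $S_{1}$~is a monoid, and its least
positive element is~$1$.  An element of~$S_{1}$ not exceeding the
integer~$N$ is the sum of an integer in $[0,N]$ and at most~$N^{2}$
members of the well-ordered set $\set{-2^{-i}}{i \geq 1}$.  Hence
$S_{1}$~is well-ordered.

\begin{thm}
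  \label{thm:counter}
  The pro-$p$ group $G = G_{S_{1}}$ is Fitting-free, and every proper
  quotient of every open subgroup of~$G$ is nilpotent.  If $H \normalo
  G$ does not contain~$e_{12}(t^{2})$, then $\Ob_{G}(H) = \1$.
\end{thm}

\begin{proof}
  We have $\lc{c}{G} \leq G(\m^{c})$.  By Lemma~\ref{lem:congruence},
  the first statement therefore follows once we show that each
  non-zero ideal~$fR$ contains a power of~$\m$.

  Let $s$ be the least exponent of~$f$, let $s+\varepsilon$ be its
  successor in~$S_{1}$, and choose an integer $e \geq 0$ with $2^{e}s
  \in \Z$.  Take an integer
  \[
  c \geq 1 + 4s + s^{2}/\varepsilon + e.
  \]
  It suffices to prove that $r \in S_{1}$ whenever $r$~has the
  form~\eqref{eq:exponent} with all~$a_{i}$ in $S_{1} \setminus
  \{0\}$.  Let $T$ be the sum of the $a_{i}$ and~$\delta_{i}$, and let
  $\Sigma$ be the sum of their squares.  Then $T \geq c$, so $r = T-s$
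  is positive, and $j \leq T/\varepsilon$.  Write $r = \sum a_{i} +
  \sum (s+\delta_{i}) - (j+1)s$.  Subadditivity gives
  \[
  \sigma(r) \leq \sum a_{i}^{2} + \sum (s+\delta_{i})^{2} + e
  \leq \Sigma + (2s + s^{2}/\varepsilon + e)\,T.
  \]
  Each summand~$x$ of~$T$ satisfies $T-x \geq c-1$, because
  every~$a_{i}$ is at least~$1$.  Hence $T^{2} - \Sigma = \sum_{x}
  x(T-x) \geq (c-1)T$, and so
  \[
  r^{2} \geq T^{2} - 2sT \geq \Sigma + (c-1-2s)\,T \geq \sigma(r).
  \]
  Thus $r \in S_{1}$, and $\m^{c} \subseteq fR$.

  For the second statement, note that $2-2^{-n} \in S_{1}$ for $n \geq
  1$, and put
  \[
  f_{n} = t^{2-2^{-n}} + t^{2}.
  \]
  In the product topology, $f_{n} \to t^{2}$.  So $e_{12}(f_{n})
  \notin H$ for all large~$n$, and for these~$n$ we have $\Ob_{G}(H)
  \leq G(f_{n}R)$.  Suppose that a non-zero series, with least
  exponent~$r$, lies in infinitely many of the ideals~$f_{n}R$.  Then
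  $r-2+2^{-n} \in S_{1}$ for infinitely many~$n$, which is impossible
  in a well-ordered set.  Therefore $\Ob_{G}(H) = \1$.
\end{proof}

A different monoid shows that condition~\Fc{c} is needed in
Theorem~\ref{thm:3}.

\begin{example}
  \label{ex:JNAF}
  Let $S_{2} = \set{s \geq 0}{2^{\lfloor s \rfloor}s \in \Z}$ and $G =
  G_{S_{2}}$.  The monoid~$S_{2}$ has finitely many elements in each
  bounded interval.  Let $f \in \m$ be non-zero with least
  exponent~$s$, and let $I$ be the open ideal of series supported in
  $[s,\infty)$.  Consider~\eqref{eq:exponent} with $c = 2$ and $a_{1},
  a_{2} \geq s$.  Then $r$~is an integral combination of the elements
  $a_{1}$, $a_{2}$, $s$ and $s+\delta_{i}$ of~$S_{2}$, and is at least
  as large as each of them.  So $r \in S_{2}$.  Hence $I^{2} \subseteq
  fR$ and $G(I)' \leq G(fR)$.  By Lemma~\ref{lem:congruence}, every
  open subgroup of~$G$ is Fitting-free and JNN$_{1}$F.

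  For $n \geq 1$, put $s_{n} = n+2^{-n} \in S_{2}$.  The number
  $s_{n}+1$ is not a sum of three positive elements of~$S_{2}$, since
  one summand would have denominator at least~$2^{n}$ and so be at
  least~$n$.  The commutators $[e_{12}(t),e_{23}(t^{s_{n}})] =
  e_{13}(t^{s_{n}+1})$ are therefore distinct modulo~$G(\m^{3})$, and
  $\lc{2}{G}/\lc{3}{G}$ is infinite.  So, with $c = 1$, some
  set~$\Aset{H}$ is infinite by Theorem~\ref{thm:Aset}, although every
  oblique core is non-trivial by Theorem~\ref{thm:bounded}.

  Moreover, $s_{n}-1 \notin S_{2}$ for all~$n$, so $R/tR$ is infinite.
  Thus $G(tfR)$ has infinite index in~$G(fR)$.  By
  Lemma~\ref{lem:congruence}, no open subgroup of~$G$ has a just
  infinite normal subgroup.
\end{example}

\subsection{Finitely generated JNNF groups via iterated wreath
  products}

We finish by showing that a finitely generated JNNF group need not be
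\JNNcF\ for any~$c$.  We use the theorem of Lucchini and
Menegazzo~\cite{LM} that a non-cyclic finite group~$E$ with a unique
minimal normal subgroup~$N$ satisfies $d(E) = \max\{2,d(E/N)\}$.

\begin{example}
  \label{ex:wreath}
  Put $G_{0} = \1$.  Suppose that $G_{n-1}$ is a $2$-generator
  virtually nilpotent profinite group whose order involves finitely
  many primes.  Choose $V_{n} \normalo G_{n-1}$ and put $Q_{n} =
  G_{n-1}/V_{n}$.  Choose a non-abelian finite simple group~$X$ that
  is not a composition factor of~$G_{n-1}$, a prime~$p$ dividing
  neither $|X|$ nor~$|G_{n-1}|$, and a non-trivial irreducible $\Fp
  X$-module~$M$.  Let $N$ be the free class-$n$ nilpotent pro-$p$
  group with $N/\Phi(N) = M$.  The map $\operatorname{Aut}N \to
  \GL(M)$ is surjective with pro-$p$ kernel, so the action of~$X$
  lifts to~$N$ by the Schur--Zassenhaus Theorem.  The group $P = N
  \rtimes X$ is perfect.  Let $B_{n} = P^{Q_{n}}$ and $G_{n} = B_{n}
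  \rtimes G_{n-1}$, where the factors are permuted by the regular
  action of~$Q_{n}$.  Then $G_{n}$~is virtually nilpotent, but it has
  no open subgroup of class less than~$n$.

  Two applications of the Lucchini--Menegazzo theorem show that $(M
  \rtimes X) \wr Q_{n}$ is $2$-generated.  Hence so is its Frattini
  extension $P \wr Q_{n} = G_{n}/V_{n}$.  By Gasch\"utz's Lemma
  \cite[Proposition~2.5.4]{RZ}, every generating pair of~$Q_{n}$ lifts
  to one of $G_{n}/V_{n}$.  So some $2$-generator subgroup~$Y$
  of~$G_{n}$ maps onto both $G_{n}/B_{n}$ and~$G_{n}/V_{n}$.  Then $Y
  \cap (B_{n} \times V_{n})$ is a subdirect product of two groups with
  no common composition factor.  It thus equals $B_{n} \times V_{n}$,
  and $Y = G_{n}$.

  Let $G = \varprojlim G_{n}$, which is a $2$-generator group.  We
  choose the~$V_{n}$ so that their images in each fixed~$G_{k}$ tend
  to~$\1$.  If $\1 \neq K \normal G$, then for all large~$n$ the image
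  of~$K$ in~$G_{n}$ contains an element~$g$ that moves a factor~$P$
  of~$B_{n}$.  For $a$ and~$b$ in this factor, $[[g,a],b] = [a,b]$.
  As $P$~is perfect, the image of~$K$ contains~$B_{n}$.  Consequently
  $K$~contains the kernel of $G \to G_{k}$ for some~$k$.  So $G$~is
  JNNF, while its quotients~$G_{n}$ show that it is not \JNNcF\ for
  any~$c$.
\end{example}


\end{document}
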